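\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hex}[2]{\draw[fill=#2,draw=gray,shift={#1}]
 (30:.577)--(90:.577)--(150:.577)--(210:.577)--(270:.577)--(330:.577)--cycle;}

\begin{document}

\title{{\LARGE\sf Five Corners of a Hexagon:
A Short Proof of Universality for Some Dependent Percolation Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Camia, Newman and Sidoravicius proved that a certain cellular automaton,
started from critical site percolation on the triangular lattice, does not
move the cluster boundaries in the scaling limit, even if it runs forever.
We give a short, self-contained proof. It rests on one observation: a hexagon
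can flip only if a single boundary passes through at least five of its six
corners. Once the boundaries are cut at frozen edges, this forces every piece
to stay on the hexagons it touched at the start. The proof needs neither the
Jordan curve theorem nor any result of percolation theory, and it applies
unchanged to the zero-temperature Domany model.
\end{abstract}

\section{Introduction}

Universality is the prediction that a critical system, seen from far away,
forgets most of its microscopic definition. Planar percolation is a good place
to test it. For independent critical site percolation on the triangular
lattice $\mathbb T$, Smirnov~\cite{smirnov} found the limit of the crossing
probabilities, and Camia and Newman~\cite{cn-full} that of the boundary loops.
One can then ask which modifications of the model leave the limit unchanged.

Camia, Newman and Sidoravicius~\cite{cns} considered the following one. Assign
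independent signs to the sites of $\mathbb T$ and update all sites
simultaneously, again and again, reversing a sign whenever four consecutive
neighbors disagree with it. Their main theorem says that, as the lattice
spacing $\delta$ tends to zero, the cluster boundaries at time $0$ and at any
time $n\le\infty$ become indistinguishable in the metric of Aizenman and
Burchard~\cite{ab}. For a closely related automaton, Cardy's formula is proved
in~\cite{cns-cardy} and critical exponents are found in~\cite{cn-domany}.
Camia~\cite{camia-boot,camia-enh} later obtained results of the same kind for
bootstrap and enhancement percolation. Of the theorem in~\cite{cns} itself, we
know no proof other than the original one.

That proof finds stable edges along the initial boundaries, and traps the
boundary between two such edges with a pair of stable paths of opposite signs.
To go back from time $n$ to time $0$, it shows that clusters neither split nor
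merge, and compares the diameter of a boundary with that of its ancestor.
Circuits of constant sign around the origin are used to show that clusters are
finite and that the final state exists.

Here we follow the boundaries and never look at clusters. A hexagon that flips
has five corners on one boundary arc, so all its neighbors already touch that
arc. Hence the set of hexagons touching a piece of boundary can only shrink,
and distinct pieces cannot interact. This local fact replaces the stable
paths, the comparison of clusters with their ancestors, and the circuits. It
also gives both directions of the Hausdorff bound at once. The only
probabilistic input is that the initial pieces are small and close to frozen
edges, which we obtain by revealing the configuration row by row.

Two ideas are taken from~\cite{cns}, and both are proved afresh below. One is
that a long boundary has many chances to pick up a stable edge (their
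Lemma~3.3). The other, needed only for the existence of the final state, is
that the middle disagreeing neighbors of a flipping site do not flip, so that
the energy decreases (their Proposition~2.1). Viewing zero-temperature
dynamics as a shortening of interfaces is classical; see, for
example,~\cite{lst}. Cells that meet the boundary in a single arc are familiar
in digital topology as simple points; see~\cite{kp} for the hexagonal grid.

Section~\ref{def} gives the definitions and states the theorem, and
Section~\ref{proofs} proves it. Section~\ref{other} explains why the other
automata of~\cite{cns} need no further argument.

\section{Definitions and results}\label{def}

We identify each site of $\mathbb T$ with a closed hexagon, a face of the dual
lattice $\mathbb H$. The site $(i,j)\in\mathbb Z^2$, in column $i$ and row
$j$, has center $(i+j/2,\,j\sqrt3/2)$. The words {\bf edge} and {\bf vertex}
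always refer to $\mathbb H$, that is, to sides and corners of hexagons. Two
subsets of the plane {\bf touch} if they intersect. Distinct hexagons touch
only if they are neighbors, and a hexagon has diameter less than $2$.

\subsection{The dynamics and the percolation models}

Under $\mu^0$ the spins $\sigma^0_x\in\{-1,+1\}$, $x\in\mathbb T$, are
independent and equal to $+1$ with probability $\lambda$. The critical case is
$\lambda=1/2$. The automaton T of~\cite{cns} produces $\sigma^{n+1}$ from
$\sigma^n$ by flipping every site that does not have two agreeing neighbors
which are not neighbors of each other. The six neighbors of a site form a
cycle, so an equivalent rule is
\begin{equation}\label{rule}
\sigma^{n+1}_x\ne\sigma^n_x
\iff
\text{four consecutive neighbors of $x$ disagree with $x$ in $\sigma^n$.}
\end{equation}
In this case we say that $x$ flips at time $n$. If every spin flips finitely
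often, $\sigma^\infty$ denotes the limiting configuration.

\subsection{The space of curves}

Let ${\rm d}$ be the metric with length element $|du|/(1+|u|^2)$ on the sphere
$\mathbb R^2\cup\{\infty\}$. For two curves, taken up to monotone
reparametrization, put
\[
{\rm D}({\cal C}_1,{\cal C}_2)
=\inf\,\sup_{t\in[0,1]}{\rm d}(\gamma_1(t),\gamma_2(t)),
\]
with the infimum over their parametrizations $\gamma_1,\gamma_2$. We write
$\dist$ for the Hausdorff distance that ${\rm D}$ induces on sets of curves.

A {\bf boundary edge} is an edge between hexagons of opposite signs. Of the
three edges at a vertex, either none or exactly two are boundary edges. A
{\bf b-path} is a finite nonempty walk along distinct boundary edges, and
${\cal F}^n_\delta$ is the closure of the set of b-paths of $\sigma^n$, scaled
by $\delta$. Taking the closure does not affect $\dist$. Allowing curves to
stop in the middle of an edge would move ${\cal F}^n_\delta$ by at most
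$\delta$.

\subsection{Main results}

For $\lambda=1/2$, the following statements contain Theorem~1 and
Corollary~2.1 of~\cite{cns}. A rate of the order given here is implicit in the
estimates of that paper.

\begin{theorem}\label{thm}
Let $0<\lambda<1$. For $\mu^0$-almost every $\sigma^0$, every spin flips
finitely often, and
\[
\sup_{0\le m,n\le\infty}\dist({\cal F}^m_\delta,{\cal F}^n_\delta)
=O\bigl(\delta\log(1/\delta)\bigr)\qquad\text{as }\delta\to0 .
\]
In particular, $\dist({\cal F}^0_\delta,{\cal F}^n_\delta)\to0$ for every
$n\in\{1,2,\dots,\infty\}$.
\end{theorem}

\begin{corollary}\label{cor}
If ${\cal F}^0_\delta$ has a limit in distribution as $\delta\to0$, then
${\cal F}^n_\delta$ has the same limit for every $n\le\infty$.
\end{corollary}

\section{Proofs}\label{proofs}

We begin with two definitions and two deterministic lemmas.

\begin{definition}
A {\bf flower} is a hexagon together with its six neighbors. A {\bf pin} is a
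boundary edge of $\sigma^0$ each of whose two hexagons belongs to a flower of
constant sign in $\sigma^0$.
\end{definition}

Each site of a flower has at least three neighbors in it, so no site of a
flower of constant sign ever flips. Thus a pin is a boundary edge at all
times, and is never a side of a flipping hexagon.

\begin{definition}
The {\bf pieces} at time $n$ are the connected components of the graph formed
by the boundary edges of $\sigma^n$ that are not pins. We regard them as
closed subsets of the plane, and write $|\beta|$ for the number of edges of
$\beta$.
\end{definition}

A finite piece is either a loop or a path with two distinct {\bf ends}. A
vertex is an end of a piece precisely when it lies on exactly one pin. So
\emph{the set of all ends does not depend on time}.

For a piece $\beta$ at time $n$, let $F(\beta)$ be the set of hexagons that
touch $\beta$ and flip at time $n$, and let $\hat\beta$ be the union of
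$\beta$ and these hexagons. Let $\beta'$ be the union of the boundary edges of
$\sigma^{n+1}$ that lie in $\hat\beta$ and are not pins.

\begin{lemma}\label{step}
The pieces $\beta$ at a time $n<\infty$ have the following properties.
\begin{itemize}
\item[(a)] Every hexagon that touches $\hat\beta$ touches $\beta$.
\item[(b)] The sets $\hat\beta$ are pairwise disjoint, and every piece at time
$n+1$ lies in one of them.
\item[(c)] If $F(\beta)=\emptyset$, then $\beta'=\beta$. If
$F(\beta)\ne\emptyset$ and $\beta$ is finite, then $|\beta'|<|\beta|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ flip at time $n$. By (\ref{rule}), the boundary edges among its sides
form one connected arc, which contains at least five of its six corners
(Figure~\ref{fig}). None of them is a pin, so the arc lies in a single piece.
No other piece touches $x$: if a corner of $x$ carries two boundary edges, one
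of them is a side of $x$, so that corner is on the arc. Finally, each neighbor
of $x$ contains two corners of $x$, and therefore touches the arc. This
proves~(a).

If $\hat\beta_1$ touches $\hat\beta_2$, then either $\beta_1$ touches
$\beta_2$ or, by (a), some flipping hexagon touches both. In either case
$\beta_1=\beta_2$. An edge of a piece at time $n+1$ either belongs to a piece
at time $n$ or is a side of a flipping hexagon, so it lies in some
$\hat\beta$. Since pieces are connected, (b) follows.

An edge enters or leaves the boundary when exactly one of its two hexagons
flips. For an edge in $\hat\beta$, that hexagon is in $F(\beta)$, by (a). This
gives the first claim in (c) and, for finite $\beta$,
\[
|\beta|-|\beta'|=\sum_{x\in F(\beta)}(\ell_x-g_x),
\]
where $\ell_x$ and $g_x$ count the non-flipping neighbors of $x$ that,
respectively, disagree and agree with $x$ in $\sigma^n$. Let
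$y_1,y_2,y_3,y_4$ be consecutive neighbors that disagree with $x$. Clearly
$g_x\le2$. The site $y_2$ agrees with $y_1$ and $y_3$, which are not
neighbors, so it does not flip. The same goes for $y_3$, so $\ell_x\ge2$. Now
choose $x\in F(\beta)$ with center farthest from the origin. This center is
the midpoint of those of $y_1$ and $y_4$, so one of these two sites is not in
$F(\beta)$. That site touches $\beta$ by (a), hence does not flip, and
$\ell_x\ge3$.
\end{proof}

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\begin{scope}[shift={(0,1.3)}]
\foreach \a in {0,60,120,180} {\hex{(\a:1)}{black!15}}
\foreach \a in {240,300} {\hex{(\a:1)}{white}}
\hex{(0,0)}{white}
\draw[line width=1.6pt]
 (330:.577)--(30:.577)--(90:.577)--(150:.577)--(210:.577);
\foreach \a in {330,30,90,150,210} {\fill (\a:.577) circle (2.3pt);}
\node at (0,0) {$x$};
\node at (0:1) {$y_1$}; \node at (60:1) {$y_2$};
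\node at (120:1) {$y_3$}; \node at (180:1) {$y_4$};
\end{scope}
\begin{scope}[shift={(5,0)}]
\foreach \r in {1,2,3} {
 \foreach \c in {-2,-1,0} {\hex{(\c+0.5*\r,0.866*\r)}{black!15}}
 \foreach \c in {1,2,3} {\hex{(\c+0.5*\r,0.866*\r)}{white}}}
\hex{(0,0)}{black!15} \hex{(1,0)}{white}
\draw[line width=1.2pt]
 (0.5,-0.289)--(0.5,0.289)--(1,0.577)--(1,1.155)--(1.5,1.443);
\draw[line width=3.2pt] (1.5,1.443)--(1.5,2.021);
\node at (0,0) {\scriptsize $(i,j)$};
\node at (0,1.732) {$*$}; \node at (3,1.732) {$*$};
\end{scope}
\end{tikzpicture}
\caption{Left: all six neighbors of a flipping hexagon touch its boundary arc.
Right: a split block (Lemma~\ref{tail}) leads the boundary to a pin, drawn
thickest. The stars mark the centers of the two flowers.}\label{fig}
\end{center}
\end{figure}

\begin{lemma}\label{alltimes}
Suppose that all pieces at time $0$ are finite. Then every spin flips finitely
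often, and the following hold for all $n\le\infty$.
\begin{itemize}
\item[(i)] Every piece at time $n$ lies in the $2$-neighborhood of a piece at
time $0$.
\item[(ii)] If a piece $\alpha$ at time $0$ has ends $u,v$, then at time $n$
there is a piece with ends $u,v$, and it lies in the $2$-neighborhood of
$\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For each piece $\alpha$ at time $0$, put $\alpha^0=\alpha$, and let
$\alpha^{n+1}$ be the union of the sets $\beta'$ over the pieces
$\beta\subset\alpha^n$ at time $n$. By Lemma~\ref{step} and induction on $n$:
\begin{itemize}
\item the sets $\alpha^n$ are pairwise disjoint, and each piece at time $n$
lies in one of them;
\item every hexagon that touches $\alpha^n$ touches $\alpha$;
\item $\alpha^n$ contains the ends of $\alpha$.
\end{itemize}
For the last item, note that an end of $\beta$ is also an end of a piece at
time $n+1$, and this piece lies in $\hat\beta$ by Lemma~\ref{step}(b).

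A hexagon $x$ that flips at time $n$ touches some $\alpha^n$. Then $\alpha$ is
one of the finitely many initial pieces touching $x$, and
$|\alpha^{n+1}|<|\alpha^n|$ by Lemma~\ref{step}(c). These lengths never
increase, so $x$ flips finitely often. Likewise each $\alpha^n$ is eventually
equal to a fixed set $\alpha^\infty$. Only finitely many $\alpha$ are involved
at any one hexagon, so the three properties hold for $n=\infty$ too.

The first two properties give (i). In (ii), the piece at time $n$ that ends at
$u$ lies in $\alpha^n$. It is therefore finite and has a second end $w$. By
the first and third properties, the initial piece that ends at $w$ is
$\alpha$, so $w=v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

For a vertex $u$, let $R(u)\le\infty$ be the radius of the smallest closed
disc centered at $u$ that contains a pin and also contains the piece through
$u$ at time $0$, if there is one. Put $q=\lambda^9(1-\lambda)^9$.

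\begin{lemma}\label{tail}
For every vertex $u$ and integer $k\ge1$,
\[
\mu^0\bigl(R(u)>6k+2\bigr)\le10\,(1-q)^k .
\]
\end{lemma}

\begin{proof}
Let $e(i,j)$ be the vertical edge between the sites $(i,j)$ and $(i+1,j)$. Its
\emph{block} is the set of $18$ sites
$\{i-2,\dots,i+3\}\times\{j+1,j+2,j+3\}$. Call the block \emph{split} if, in
$\sigma^0$, its three left columns have the sign of $(i,j)$ and its three
right columns have the opposite sign. Given the rows $\le j$, this has
probability $q$. If the block is split, then $e(i,j+2)$ is a pin, because of
the flowers centered at $(i-1,j+2)$ and $(i+2,j+2)$. If moreover $e(i,j)$ is a
boundary edge, then the boundary runs from it up to this pin between columns
$i$ and $i+1$ (Figure~\ref{fig}).

Let $L_j$ be the horizontal line through the centers of row $j$, and let
$L_{j_0}$ be the lowest such line above $u$. Fix one of the three edges at $u$
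and, if it is a boundary edge of $\sigma^0$, walk from $u$ along the boundary
starting with that edge. Let $j\ge j_0$. If the walk reaches $L_j$, it first
does so going up some edge $e(i,j)$. Whether this happens, and the value of
$i$, depend only on the rows $\le j$, since all higher rows lie strictly above
$L_j$. If the block of this edge is split, the walk traverses a pin before it
reaches $L_{j+3}$.

Let $E_k$ be the event that, for each of $j=j_0,j_0+3,\dots,j_0+3(k-1)$, the
walk reaches $L_j$ and the corresponding block is not split. It depends only
on the rows $\le j_0+3k$, and conditioning on these gives
$\mu^0(E_{k+1})\le(1-q)\mu^0(E_k)$. Hence the walk reaches $L_{j_0+3k}$
without traversing a pin with probability at most $(1-q)^k$. This line is less
than $3k+1$ above $u$. Summing over the first edge, a piece through $u$ rises
$3k+1$ above $u$ with probability at most $3(1-q)^k$.

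By symmetry, the same bound holds in the two directions at $120^\circ$ to the
upward one. A vector of length at least $6k+2$ has a component of at least
$3k+1$ in one of these three directions. So a piece through $u$ leaves the
disc of radius $6k+2$ with probability at most $9(1-q)^k$.

Lastly, fix an edge $e(i,j_0)$ whose midpoint is within distance $1$ of $u$.
Except with probability $(1-q)^k$, one of the edges $e(i,j_0+3l)$,
$0\le l<k$, has a split block, and then the disc contains a pin.
\end{proof}

For $k=\lceil3q^{-1}\log(2+|u|)\rceil$, the bound in Lemma~\ref{tail} is at
most $10(2+|u|)^{-3}$, which is summable over $u$. Each $R(u)$ is also almost
surely finite. By the Borel--Cantelli lemma, for almost every $\sigma^0$ there
is $K<\infty$ such that
\begin{equation}\label{small}
R(u)+2\le K\log(2+|u|)\qquad\text{for all vertices }u .
\end{equation}
Fix such a $\sigma^0$. Its pieces are finite, so Lemma~\ref{alltimes} applies,
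and every spin flips finitely often.

Let $B_u$ be the closed disc of radius $K\log(2+|u|)$ about $u$. It contains a
pin, and the $2$-neighborhood of any initial piece through $u$. For small
$\delta$, every scaled disc $\delta B_u$ has ${\rm d}$-diameter at most
\[
\varepsilon(\delta)=2K\delta\log(2+\delta^{-2})+4\delta .
\]
For $|u|\le\delta^{-2}$, this holds because ${\rm d}$ is at most the Euclidean
distance. For $|u|>\delta^{-2}$ and $\delta$ small, the radius of $B_u$ is at
most $|u|/2$. Every point of $\delta B_u$ then has norm at least
$1/(2\delta)$, and so lies within ${\rm d}$-distance
$\int_{1/(2\delta)}^\infty r^{-2}\,dr=2\delta$ of $\infty$.

Now let $m,n\le\infty$, and let $\Gamma$ be a b-path of $\sigma^m$. It is
enough to find a b-path $\tilde\Gamma$ of $\sigma^n$ with
${\rm D}(\delta\Gamma,\delta\tilde\Gamma)\le\varepsilon(\delta)$, since $m$
and $n$ can be exchanged.

If $\Gamma$ contains no pin, it lies in one piece, hence in some $B_u$ by
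Lemma~\ref{alltimes}(i). Take for $\tilde\Gamma$ a pin in $B_u$.

Otherwise, the pins of $\Gamma$ cut the rest of it into stretches, each of
which lies in a piece. A nonempty stretch between two successive pins is a
whole piece at time $m$, with ends $u,v$, say. Apply Lemma~\ref{alltimes}(ii),
at times $m$ and $n$, to the initial piece that ends at $u$. It shows that
$u,v$ are also the ends of a piece at time $n$, and that this piece and the
stretch both lie in $B_u$. Replace the stretch by this piece. A stretch before
the first pin or after the last one also lies in one of the discs, and we
shrink it to its endpoint on that pin. Distinct pieces have distinct ends, so
the resulting walk $\tilde\Gamma$ repeats no edge and is a b-path of
$\sigma^n$.

Parametrize $\Gamma$ and $\tilde\Gamma$ so that they run along the pins
together. At every other moment, their two points lie in a common disc $B_u$.
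Hence ${\rm D}(\delta\Gamma,\delta\tilde\Gamma)\le\varepsilon(\delta)$, and
the theorem is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $f$ be bounded and Lipschitz with respect to $\dist$. By
Theorem~\ref{thm} and dominated convergence, the expectation of
$f({\cal F}^n_\delta)-f({\cal F}^0_\delta)$ tends to $0$. On a metric space,
convergence of the expectations of all bounded Lipschitz functions is
equivalent to convergence in distribution~\cite[Chapter~1]{billingsley}. \qed

\section{Other models on the hexagonal and triangular lattice}\label{other}

The proof never requires a site to flip: it uses only the implication from
left to right in (\ref{rule}). Moreover, the constant $K$ in (\ref{small})
depends on $\sigma^0$ alone. So, for almost every $\sigma^0$,
Theorem~\ref{thm} holds simultaneously for all sequences
$\sigma^0,\sigma^1,\dots$ in which a site flips \emph{only if} four
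consecutive neighbors disagree with it.

This covers the other dynamics considered in~\cite{cns}. Put spins on the
vertices of a hexagonal lattice, whose two sublattices $\cal A$ and $\cal B$
are triangular, and identify $\cal B$ with $\mathbb T$. In the
zero-temperature Domany model, $\cal A$ and $\cal B$ take turns, each spin
adopting the majority sign of its three neighbors. The three
$\cal A$-neighbors of $x\in\cal B$ divide its six $\mathbb T$-neighbors into
three consecutive pairs. After $\cal A$ is updated, such a neighbor disagrees
with $x$ exactly when both sites of its pair do. Thus $x$ flips at the next
step exactly when two whole pairs disagree with it, which is the automaton Q
of~\cite{cns}. Any two of the pairs make up four consecutive neighbors.

Theorem~\ref{thm} and Corollary~\ref{cor} therefore hold for Q, that is, for
the Domany model observed on $\cal B$ at even times. If both sublattices are
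updated at every step, the same computation describes two steps of the
dynamics on either one. The results then hold for each sublattice at even
times.

\begin{thebibliography}{99}

\bibitem{ab} M.~Aizenman and A.~Burchard,
H\"older regularity and dimension bounds for random curves,
\emph{Duke Math. J.} {\bf 99} (1999), 419--453.

\bibitem{billingsley} P.~Billingsley,
\emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{camia-boot} F.~Camia,
Scaling limit and critical exponents for two-dimensional bootstrap
percolation, arXiv:math/0410465.

\bibitem{camia-enh} F.~Camia,
Universality in two-dimensional enhancement percolation, arXiv:0712.3412.

\bibitem{cn-domany} F.~Camia and C.~M.~Newman,
The percolation transition in the zero-temperature Domany model,
arXiv:math/0308124.

\bibitem{cn-full} F.~Camia and C.~M.~Newman,
Two-dimensional critical percolation: the full scaling limit,
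\emph{Comm. Math. Phys.} {\bf 268} (2006), 1--38.

\bibitem{cns-cardy} F.~Camia, C.~M.~Newman and V.~Sidoravicius,
Cardy's formula for some dependent percolation models,
arXiv:cond-mat/0111293.

\bibitem{cns} F.~Camia, C.~M.~Newman and V.~Sidoravicius,
A particular bit of universality: scaling limits of some dependent
percolation models, arXiv:math/0308112.

\bibitem{kp} P.~Kardos and K.~Pal\'agyi,
On topology preservation for hexagonal parallel thinning algorithms, in
\emph{Combinatorial Image Analysis}, Lecture Notes in Comput. Sci. {\bf 6636},
Springer, 2011, 31--42.

\bibitem{lst} H.~Lacoin, F.~Simenhaus and F.~L.~Toninelli,
Zero-temperature 2D Ising model and anisotropic curve-shortening flow,
arXiv:1112.3160.

\bibitem{smirnov} S.~Smirnov,
Critical percolation in the plane: conformal invariance, Cardy's formula,
scaling limits, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 333} (2001),
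239--244.

\end{thebibliography}

\end{document}
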